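# A short proof for monadic HyperLTL on immediate observation protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldburger, Weil-Kennedy, Ganty and Sánchez proved that verification of monadic HyperLTL without the next operator is in 2-EXPSPACE for immediate observation population protocols. We give a short elementary proof, which also lowers the bound to EXPSPACE. It consists of two lemmas. The only external result it uses is Savitch's theorem.

## 1. Introduction

**Previous work.** The main theorem of Waldburger, Weil-Kennedy, Ganty and Sánchez [1, Theorem 4.14] places verification of monadic HyperLTL∖X for immediate observation protocols in 2-EXPSPACE. To our knowledge, this is the best known bound and theirs is the only known proof. That proof has three parts.

1. Formulas are translated into deterministic Rabin automata. Fairness is transferred to an accelerated semantics and to the product with the automaton.
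2. Reachability in the product is shown to preserve *blind* sets, that is, sets that cannot distinguish large numbers of agents. This requires an algebra of "transfer flows", an encoding into descending chains in $\mathbb N^d$, a proof that these chains are controlled and $\omega$-monotone, and a bound on the length of such chains [2, 3].
3. The run quantifiers are removed by induction.

**What is new.** We keep the notion of blindness and the plan of proving a cutoff, and replace all three parts.

- Lemma 1 proves that reachability preserves blindness, by one pigeonhole argument and one removal of loops. It uses no transfer flows and no well-quasi-orders.
- Lemma 2 describes the behaviour of fair runs by a one-line recurrence. It uses no determinization, acceptance conditions or probability.
- The recurrence treats all subformulas together, so no induction on quantifiers is needed.

No automaton of doubly exponential size is built, and the resulting algorithm runs in exponential space. The undecidability results of [1] are separate and are not treated here.

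**Sources of the ideas.** Following a few agents exactly, and recording only the states occupied by the others, is the symbolic graph technique of [4, 5]. For broadcast networks, symbolic paths are realized with boundedly many agents in [4, 6]. Separating small from large counts is in the spirit of Rackoff [7]. Reachability sets of immediate observation protocols without a control component were analysed in [8] and, by rerouting agents, in [9]. Adding one temporal operator at a time is the method of Courcoubetis and Yannakakis for Markov chains [10], and finite paths serve as witnesses in that setting in [11]. We use no result from these papers.

## 2. Definitions and statement

The definitions are those of [1].

**Protocols.** An *immediate observation population protocol* has a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, and a set $\Delta$ of transitions $p\xrightarrow{o}p'$. The states $p,o,p'$ need not be distinct. A *configuration* $\gamma\in\mathbb N^Q$ gives the number of agents in each state, with at least two agents in total. It is *initial* if it vanishes outside $I$.

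A *step* $\gamma\xrightarrow{t}\gamma'$ with $t=(p\xrightarrow{o}p')$ takes two distinct agents, a *mover* in $p$ and an *observer* in $o$, and puts the mover in $p'$. As in [1], every configuration is assumed to enable some transition. A *run* is a finite or infinite sequence of consecutive steps. Steps preserve the number of agents, so only finitely many configurations are reachable from a given one.

**Fairness.** An infinite run $\rho$ is *fair* ("strongly fair" in [1]) if every finite run that starts in a configuration visited infinitely often by $\rho$ occurs infinitely often in $\rho$.

Adding or removing a finite prefix preserves fairness. Also, every finite run extends to a fair run. To see this, continue to a bottom strongly connected component, list the finite runs of that component so that each appears infinitely often, and join them up.

**Logic.** LTL∖X formulas are built from atoms $t\in\Delta$ by Boolean connectives and the operator $\mathsf U$. An infinite run satisfies $t$ if its first transition is $t$. It satisfies $\alpha\,\mathsf U\,\beta$ if some suffix, possibly the whole run, satisfies $\beta$ and all earlier suffixes satisfy $\alpha$.

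A *monadic HyperLTL∖X formula* $\psi$ is a sequence of quantifiers over run variables, followed by a Boolean combination of LTL∖X formulas, each evaluated on a single run variable. We write $\gamma\models\psi$ if $\psi$ holds when the quantifiers range over the fair runs from $\gamma$.

The *verification problem* asks whether every initial configuration satisfies $\psi$. Its *existential variant* asks whether some initial configuration does. Verification of LTL∖X is the case of one universal quantifier.

Write $\gamma\equiv_k\eta$ if $\min(\gamma(q),k)=\min(\eta(q),k)$ for all $q\in Q$. Throughout, put
$$m=|Q|,\qquad D=(2m+1)^{m+1}.$$

> **Theorem.** For immediate observation population protocols, the verification problem for monadic HyperLTL∖X and its existential variant are in EXPSPACE. Moreover, if $\psi$ has $n$ until operators and
> $$K=\bigl(4m\,|\Delta|\,2^n\bigr)^{D^{2n}},$$
> then any two configurations $\gamma\equiv_K\eta$ agree on $\psi$.

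## 3. Reachability preserves blindness

A *control* is a finite nonempty set $S$ with a map $\Delta\times S\to S$, written $(t,s)\mapsto t\cdot s$, such that
$$t\cdot(t\cdot s)=t\cdot s .$$
The graph $G(S)$ has as *nodes* the pairs $(\gamma,s)$ of a configuration and an element of $S$. For each step $\gamma\xrightarrow{t}\gamma'$ and each $s\in S$, it has an edge
$$(\gamma,\;t\cdot s)\xrightarrow{t}(\gamma',\;s).$$
In Section 4, $s$ will describe the future of a run, which is why the earlier value is computed from the later one.

Repeating a transition has the same effect on the control as firing it once:

$(\ast)$ *If $\gamma$ leads to $\gamma'$ by one or more steps that all use $t$, then $G(S)$ has a path from $(\gamma,t\cdot s)$ to $(\gamma',s)$.*

Indeed, since $t\cdot(t\cdot s)=t\cdot s$, the control can stay at $t\cdot s$ until the last step.

For a set $Y$ of nodes, $\mathrm{pre}^*(Y)$ is the set of nodes with a path, possibly empty, to $Y$. The set $Y$ is *$k$-blind* if $(\gamma,s)\in Y$ and $\gamma\equiv_k\eta$ imply $(\eta,s)\in Y$. Boolean combinations of $k$-blind sets are $k$-blind, and a $k$-blind set is $k'$-blind for all $k'\ge k$.

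**Lemma 1.** *Let $S$ be a control and let $k\ge 4m|S|$. If $Y$ is $k$-blind, then $\mathrm{pre}^*(Y)$ is $k^D$-blind.*

*Proof.* Fix a path from $(\gamma,s)$ to $(\gamma',s')$ and a configuration $\eta\equiv_{k^D}\gamma$. It suffices to find a path from $(\eta,s)$ to some $(\eta',s')$ with $\eta'\equiv_k\gamma'$.

**Find a gap.** Put $a_j=k^{(2m+1)^j}$. One of the $m+1$ intervals $[a_0,a_1),\dots,[a_m,a_{m+1})$ contains none of the $m$ numbers $\gamma(q)$. Call it $[a,A)$. Then $k\le a$ and $A=a^{2m+1}\le k^D$. Hence every state $q$ is either

- *small*, with $\gamma(q)=\eta(q)<a$, or
- *large*, with $\gamma(q)\ge A$ and $\eta(q)\ge A$.

**Remove loops.** Name the agents of $\gamma$, and fix the mover and observer of each step of the path. *Mark* every agent that starts in a small state. For each state $q$, also mark $\min(\gamma'(q),k)$ of the agents that end in $q$; these may already be marked. Fewer than $2ma$ agents are marked. Call the others the *crowd*.

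The *snapshot* at a point of the path consists of the multiset of states of the marked agents, the *set* of states occupied by the crowd, and the control value. Since $a\ge 4m|S|$, the number of different snapshots is at most
$$(2ma)^m\,2^m\,|S|\;\le\;a^{2m}|S|\;\le\;A/4 .$$
Remove the loops from the sequence of snapshots. This leaves a sequence
$$(\mu_0,C_0,s_0),\ \dots,\ (\mu_\ell,C_\ell,s_\ell),\qquad \ell<A/4,$$
from the first snapshot to the last. For each $j\ge1$, its terms $j-1$ and $j$ are the snapshots before and after some step of the original path. Choose such a step, call it *step $j$*, and let $t_j=(p_j\xrightarrow{o_j}p_j')$ be its transition. Then $s_{j-1}=t_j\cdot s_j$.

**Route a new crowd.** For small $q$ we have $\mu_0(q)=\gamma(q)=\eta(q)$. For large $q$ we have $\mu_0(q)<2ma\le A/2$. So $C_0$ is exactly the set of large states, and $\eta$ consists of $\mu_0$ and a *new crowd*. The new crowd has more than $A/2>2\ell$ agents in each state of $C_0$, and none elsewhere.

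Form a layered graph whose layers are copies of $C_0,\dots,C_\ell$. Each agent of the original crowd contributes an arc from layer $j-1$ to layer $j$, joining its state before step $j$ to its state after step $j$. Call a path from layer $0$ to layer $\ell$ a *route*. Every vertex outside the last layer has an outgoing arc, and every vertex outside the first layer has an incoming arc. Hence every vertex and every arc lies on a route.

We give each agent of the new crowd a route that starts in its state. If the mover of step $j$ belongs to the original crowd, choose a route through its arc for that step. Give this route to an unused agent of the new crowd, the mover's *stand-in*. Do the same for the observer of step $j$. There are at most $2\ell$ stand-ins in total, so no state of $C_0$ runs out of agents. The remaining agents get arbitrary routes from their states.

**Replay.** Let $\eta_j$ be $\mu_j$ plus the new crowd, with each new agent placed where its route meets layer $j$. Thus $\eta_0=\eta$.

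Agents are anonymous, so we may regard $\mu_{j-1}$ and $\mu_j$ as the marked agents just before and just after step $j$. From $\eta_{j-1}$ to $\eta_j$, every agent then either keeps its state or goes from $p_j$ to $p_j'$. Moreover, some agent $x$ goes from $p_j$ to $p'_j$, and a different agent $y$ stays in $o_j$. These are the mover and observer of step $j$, each replaced by its stand-in if it is unmarked.

Fire $t_j$ with mover $x$, and then once for every other agent that changes state, always with observer $y$. This leads from $\eta_{j-1}$ to $\eta_j$. By $(\ast)$, there is a path from $(\eta_{j-1},s_{j-1})$ to $(\eta_j,s_j)$. Together these paths lead from $(\eta,s)$ to $(\eta_\ell,s')$.

Outside $C_\ell$, both $\eta_\ell$ and $\gamma'$ equal $\mu_\ell$. If $q\in C_\ell$, then some agent ending in $q$ is unmarked, so at least $k$ agents ending in $q$ are marked. Both $\eta_\ell(q)$ and $\gamma'(q)$ are then at least $\mu_\ell(q)\ge k$. Hence $\eta_\ell\equiv_k\gamma'$. ∎

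## 4. A recurrence for fair runs

Erase the run variables from the until-subformulas of $\psi$, and list these formulas as $\theta_1,\dots,\theta_n$, inner ones first. Write $\theta_i=\alpha_i\,\mathsf U\,\beta_i$. Then $\alpha_i$ and $\beta_i$ are Boolean combinations of atoms and $\theta_1,\dots,\theta_{i-1}$.

The *$i$-type* of an infinite run consists of its first transition and the truth values of $\theta_1,\dots,\theta_i$ on it. It is an element of
$$S_i=\Delta\times\{0,1\}^i .$$
Every $s\in S_i$ assigns a truth value $\chi(s)$ to each Boolean combination $\chi$ of atoms and $\theta_1,\dots,\theta_i$.

Define $t\cdot s=t$ on $S_0$. On $S_i=S_{i-1}\times\{0,1\}$, define
$$t\cdot(s,b)=\Bigl(t\cdot s,\ \ \beta_i(t\cdot s)\vee\bigl(\alpha_i(t\cdot s)\wedge b\bigr)\Bigr).$$
This is the usual expansion law for $\mathsf U$. So prefixing a $t$-step to a run of $i$-type $s$ gives a run of $i$-type $t\cdot s$. Every Boolean map $b\mapsto c\vee(d\wedge b)$ is idempotent, so $t\cdot(t\cdot s)=t\cdot s$ by induction on $i$. Thus each $S_i$ is a control. This is where the absence of the next operator is used.

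For an infinite run $\rho$, let $v_i(\rho)$ be the node of $G(S_i)$ formed by its first configuration and its $i$-type. The definition of the edges gives two facts.

- **(a)** If $\rho'$ is a suffix of $\rho$, there is a path from $v_i(\rho)$ to $v_i(\rho')$.
- **(b)** If a path with underlying finite run $u$ leads from a node $v$ to $v_i(\rho)$, then $v_i(u\rho)=v$.

Let
$$R_i=\{v_i(\rho):\rho\text{ is a fair run}\}.$$
Since every step extends to a fair run, $R_0=\{(\gamma,t): t\text{ is enabled at }\gamma\}$. We identify a node of $G(S_i)$ with a node of $G(S_{i-1})$ followed by one bit.

**Lemma 2.** *For $1\le i\le n$, put*
$$B=\{(\gamma,s)\in R_{i-1}:\beta_i(s)=1\},\qquad Z=R_{i-1}\setminus\mathrm{pre}^*(B).$$
*Then*
$$R_i=\mathrm{pre}^*\bigl((B\times\{1\})\cup(Z\times\{0\})\bigr).$$

*Proof.* Say that a finite run $u$ *forces* a node $v$ of $G(S_i)$ if $v_i(\rho)=v$ for every fair run $\rho$ that begins with $u$. Such a fair run exists, so every forced node lies in $R_i$. Along with the lemma, we prove by induction on $i$ that every node of $R_i$ is forced by some finite run. For $i=0$, the node $(\gamma,t)$ is forced by the $t$-step from $\gamma$.

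Let $i\ge1$ and $W=(B\times\{1\})\cup(Z\times\{0\})$. Consider a fair run $\rho$. If $v_{i-1}(\rho)\in B$, then $\rho$ satisfies $\beta_i$. If $v_{i-1}(\rho)\in Z$, then by (a) no suffix of $\rho$ satisfies $\beta_i$. Therefore
$$v_{i-1}(\rho)\in B\ \Rightarrow\ \rho\models\theta_i,\qquad\quad v_{i-1}(\rho)\in Z\ \Rightarrow\ \rho\not\models\theta_i. \tag{1}$$

*Every node of $\mathrm{pre}^*(W)$ is forced.* By induction, each node of $B\cup Z$ is forced by a finite run. By (1), the same run forces the corresponding node of $W$. If a path with underlying run $u$ leads from $v$ to a node forced by $u'$, then $uu'$ forces $v$ by (b).

*Every node of $R_i$ lies in $\mathrm{pre}^*(W)$.* Let $\rho$ be fair. By (1) and (a), it suffices to find a suffix $\rho'$ of $\rho$ with $v_{i-1}(\rho')\in B\cup Z$. Take a suffix $\sigma$ whose first configuration is visited infinitely often. If $v_{i-1}(\sigma)\in Z$, we are done.

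Otherwise a path, with underlying run $u$, leads from $v_{i-1}(\sigma)$ to some $w\in B$. By induction, some finite run $u'$ forces $w$. By fairness, $uu'$ occurs in $\rho$. The suffix $\rho'$ that begins with this occurrence of $u'$ has $v_{i-1}(\rho')=w\in B$.

We have shown $R_i\subseteq\mathrm{pre}^*(W)\subseteq\{\text{forced nodes}\}\subseteq R_i$, which proves both assertions. ∎

## 5. Proof of the theorem

**The cutoff.** Let $k=4m|S_n|=4m|\Delta|2^n$. The set $R_0$ is $2$-blind, hence $k$-blind. Lemma 2 obtains $R_i$ from $R_{i-1}$ by two applications of $\mathrm{pre}^*$. Its other operations are Boolean or concern only the control, and they preserve the blindness threshold. By Lemma 1 and induction, $R_i$ is $k^{D^{2i}}$-blind. In particular, $R_n$ is $K$-blind.

The set
$$T(\gamma)=\{s\in S_n:(\gamma,s)\in R_n\}$$
consists of the $n$-types of the fair runs from $\gamma$. Since $\psi$ is monadic, its quantifier-free part depends only on the $n$-types of the quantified runs. We can therefore evaluate $\psi$ at $\gamma$ by letting every quantifier range over $T(\gamma)$. If $\gamma\equiv_K\eta$, then $T(\gamma)=T(\eta)$, so $\gamma$ and $\eta$ agree on $\psi$.

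**The algorithm.** Truncating all counts of an initial configuration at $K$ gives an $\equiv_K$-equivalent initial configuration. So for both problems it suffices to examine the initial configurations with at most $K$ agents per state. Edges preserve the number of agents, so only nodes with at most $mK$ agents are needed.

Let $N$ be the input size. Since $\log K=D^{2n}\log k$, these nodes can be written in $L=2^{\mathrm{poly}(N)}$ bits. Edges and membership in $R_0$ can be tested in space polynomial in $L$. Savitch's theorem [12] says that if a graph has $L$-bit vertices and its edges can be tested in space polynomial in $L$, then reachability can be decided deterministically in space polynomial in $L$.

To test whether $v\in\mathrm{pre}^*(Y)$, run through all nodes $w$ with the same number of agents, testing whether $v$ reaches $w$ and whether $w\in Y$. Lemma 2 thus gives a recursive procedure for membership in $R_n$. The recursion has depth $O(n)$ and uses space polynomial in $L$ at each level.

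Finally, run through the initial configurations $\gamma$ with at most $K$ agents per state. Evaluate $\psi$ at each of them by nested loops over $S_n$, one per quantifier, skipping the types outside $T(\gamma)$. The total space is $2^{\mathrm{poly}(N)}$. ∎

## References

1. N. Waldburger, C. Weil-Kennedy, P. Ganty, C. Sánchez. *Temporal hyperproperties for population protocols.* arXiv:2410.11572, 2024.
2. R. Lazić, S. Schmitz. *The ideal view on Rackoff's coverability technique.* Information and Computation 277, 2021.
3. S. Schmitz, L. Schütze. *On the length of strongly monotone descending chains over $\mathbb N^d$.* ICALP 2024.
4. G. Delzanno, A. Sangnier, R. Traverso, G. Zavattaro. *On the complexity of parameterized reachability in reconfigurable broadcast networks.* FSTTCS 2012.
5. P. Bouyer, N. Markey, M. Randour, A. Sangnier, D. Stan. *Reachability in networks of register protocols under stochastic schedulers.* ICALP 2016; arXiv:1602.05928.
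6. A. R. Balasubramanian, L. Guillou, C. Weil-Kennedy. *Parameterized analysis of reconfigurable broadcast networks.* FoSSaCS 2022; arXiv:2201.10432.
7. C. Rackoff. *The covering and boundedness problems for vector addition systems.* Theoretical Computer Science 6, 1978.
8. J. Esparza, P. Ganty, R. Majumdar, C. Weil-Kennedy. *Verification of immediate observation population protocols.* CONCUR 2018; arXiv:1807.06071.
9. J. Esparza, M. Raskin, C. Weil-Kennedy. *Parameterized analysis of immediate observation Petri nets.* Petri Nets 2019.
10. C. Courcoubetis, M. Yannakakis. *The complexity of probabilistic verification.* Journal of the ACM 42, 1995.
11. M. Schmalz, D. Varacca, H. Völzer. *Counterexamples in probabilistic LTL model checking for Markov chains.* CONCUR 2009.
12. W. J. Savitch. *Relationships between nondeterministic and deterministic tape complexities.* Journal of Computer and System Sciences 4, 1970.
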